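# Condensate dynamics of the inclusion process beyond the complete graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chleboun, Gabriel and Grosskinsky found the scaling limits of the cluster sizes in the inclusion process on the complete graph. We find the limit for $dL\to\theta\in(0,\infty)$ on every graph sequence on which two random walks mix before they become neighbours. This includes all tori of dimension at least two. The limit is a split–merge process that is reversible for the Poisson–Dirichlet law, but it is never the Poisson–Dirichlet diffusion. We also treat dense graphs, and for $dL\to\infty$ we derive a nonlinear limit on tori of dimension at least three.

## 1. Introduction and results

Let $(V,E)$ be a finite connected simple graph with $L$ vertices and maximal degree $D$. The inclusion process $(\eta_t)$ with $N$ particles and diffusivity $d$ has generator
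$$\mathcal LF(\eta)=\sum_x\sum_{y\sim x}\eta_x(d+\eta_y)\,[F(\eta-\delta_x+\delta_y)-F(\eta)].$$
Limits are taken along sequences with $L,N\to\infty$. Let $X(\eta)$ be the decreasing rearrangement of $(\eta_x/N)$, a point of the Kingman simplex $\overline\nabla$.

### 1.1 Previous results

On the complete graph with $N/L\to\rho\in(0,\infty)$, the paper [1] proves two theorems.

* If $dL\to\theta<\infty$, then $X(\eta_t)$ converges to the Poisson–Dirichlet (PD) diffusion. This is stated there for the size-biased empirical measure, a homeomorphic image of $X$. Our results transfer to that formulation.
* If $d\to0$ and $dL\to\infty$, then $\hat\mu(\eta)=\sum_x\frac{\eta_x}N\delta_{dL\eta_x/N}$ converges, on the time scale $1/(dL)$, to the law of the process with generator $\hat Ah=zh''+(2-z)h'+h(0)-h$.

The authors leave lattices open, and suggest that dense random graphs may behave like the complete graph.

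The later papers of Gabriel [2] (modified rates) and Gan [3] (error bounds at stationarity) also concern the mean-field model. On other homogeneous graphs the stationary limit $\mathrm{PD}(\theta)$ is known [4]. Condensate dynamics have been studied on fixed graphs [5] and for a single condensate on large tori [6]. The closest result is that of Kim and Landim [7]: on the cycle, with $N/L\to\rho$ and $dN^3\log N\to0$, finitely many condensates converge to coalescing Brownian motions. Condensates do not split in that regime. To my knowledge, no limit for the cluster-size dynamics was known on any sparse graph when $dL\to\theta\in(0,\infty]$.

### 1.2 The limit processes

For $j\ge2$ put
$$P_j(a,b)=\sum_{i=1}^{j-1}(-1)^{i-1}\binom{j-2}{i-1}\binom ai\binom b{j-i}.$$
By Lemma 1 below, the Hahn polynomials $a\mapsto P_j(a,n-a)$, $2\le j\le n$, form an orthogonal basis for the inner product $\langle u,v\rangle_n=\sum_{a=1}^{n-1}\frac{u(a)v(a)}{a(n-a)}$. Given positive numbers $\lambda=(\lambda_j)_{j\ge2}$, define the matrix $A_n$ by $A_nP_j=\lambda_jP_j$, and put $\kappa_n=A_n\mathbf 1$.

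Let $\mathcal Y_k$ be the set of integer partitions of $k$. If $\alpha$ has $m_i$ parts equal to $i$, its Ewens weight is $W(\alpha)=\prod_i(\theta/i)^{m_i}/m_i!$. For $f:\mathcal Y_k\to\mathbb R$ and $\beta\in\mathcal Y_{k-n}$ put
$$f_\beta(a)=f(\beta\cup\{a,n-a\})-f(\beta\cup\{n\}).$$
Define $Q_k=Q_k^{\theta,\lambda}$ by
$$-\sum_\alpha W(\alpha)g(\alpha)Q_kf(\alpha)=\mathcal E_\lambda(f,g):=\frac{\theta^2}2\sum_{n=2}^k\sum_{\beta\in\mathcal Y_{k-n}}W(\beta)\langle A_nf_\beta,g_\beta\rangle_n.\tag{1}$$
Equivalently, $Q_k$ has the following transitions.

* Each pair of parts $(a,n-a)$ merges at rate $\kappa_n(a)$, and becomes $(a',n-a')$, $a'\ne a$, at rate $-A_n(a,a')$.
* Each part $n$ splits into $(a,n-a)$, $1\le a<n$, at rate $\theta\,\frac{n\kappa_n(a)}{2a(n-a)}$.

For $p\in\overline\nabla$, sample $k$ individuals independently. Each has type $i$ with probability $p_i$, and a type of its own with probability $1-\sum p_i$. Let $\mathcal K_kf(p)$ be the mean of $f$ at the resulting partition. It is standard that $\mathcal K_k$ is injective and that the ranges of the $\mathcal K_k$ increase to a dense subalgebra $\mathcal A$ of $C(\overline\nabla)$, generated by $1$ and the power sums of degree at least two.

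The **$(\theta,\lambda)$-process** is the Feller process on $\overline\nabla$ whose semigroup sends $\mathcal K_kf$ to $\mathcal K_ke^{tQ_k}f$. For the $\lambda$ that arise below, its existence and the nonnegativity of the rates follow from our proof.

### 1.3 New results

Let $Y,Z$ be independent walks that cross each edge at rate one. Write $\mathbf P$ for their law and $t_{\rm mix}$ for the mixing time of one walk. A star denotes a uniform starting point.

Let $\mathcal S=\{(x,z):\operatorname{dist}(x,z)\ge2\}$. On $\mathcal S$, let $\nu(x,z)$ be the number of common neighbours, and put $\nu=0$ elsewhere. The pair $(Y,Z)$ leaves $\mathcal S$ at rate $2\nu$; call the exit time $\tau$. Let $\tau_j$ be the lifetime of the chain with the same jumps inside $\mathcal S$ and with killing rate $j\nu$. Thus $\tau_2=\tau$, and $\tau_j=0$ for starts outside $\mathcal S$. Put
$$\ell_j=1/\mathbf E_{*,*}\tau_j,\qquad \ell=\ell_2,\qquad \epsilon(s)=\max_x\mathbf P_{x,*}(\tau\le s).$$
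Our only geometric assumption is
$$\epsilon(t_{\rm mix})\to0.\tag{MF}$$
Call the initial laws *separated* if, for every fixed $K$,
$$N^{-2}\,\mathbb E\sum_{x\ne z}\eta_0(x)\eta_0(z)\,\mathbf P_{x,z}(\tau\le Kt_{\rm mix})\to0 .$$
Under (MF) this holds for any configuration whose sites are permuted uniformly at random, and in particular at stationarity.

**Theorem 1.** Assume (MF) and $dL\to\theta\in(0,\infty)$, and put $T=1/(d\ell)$. Then $1\le\ell_j/\ell\le j/2$. Pass to a subsequence on which $\ell_j/\ell\to\lambda_j$ for all $j$.

1. The $(\theta,\lambda)$-process exists and is reversible for $\mathrm{PD}(\theta)$. It is not the PD diffusion run at any speed.
2. If the initial laws are separated and $X(\eta_0)\Rightarrow X_0$, then the finite-dimensional laws of $(X(\eta_{tT}))_{t\ge0}$ converge to those of the $(\theta,\lambda)$-process started from $X_0$.
3. For arbitrary initial laws, every subsequence has a further subsequence on which this convergence holds for $t>0$, for some law of $X_0$.

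No relation between $N$ and $L$ is needed. Section 5 verifies (MF) and the following values, for which no subsequence is needed.

| Graph | $T\sim$ | $\lambda_j$ |
|---|---|---|
| torus of dimension $2$ | $L\log L/(8\pi d)$ | $1$ |
| torus of dimension $m\ge3$ | $L/(\chi_2d)$ | $\chi_j/\chi_2$ |
| random $D$-regular, $D\ge3$ fixed | $L/(2D(D-2)d)$ | $\frac{j(D-1)}{j+2D-4}$ |
| hypercube $\{0,1\}^D$ | $L/(2D^2d)$ | $j/2$ |

Here $\chi_j=j\sum_z\nu(0,z)\mathbf P_{0,z}(\tau_j=\infty)>0$ is computed on $\mathbb Z^m$.

In dimension two, $A_n$ is the identity. Every pair of clusters then merges at rate one, and every cluster splits in proportions $(u,1-u)$ at rate $\theta\,du/(2u(1-u))$. This is an exchangeable fragmentation–coalescence process in the sense of [8]. It has jumps, whereas $X(\eta_t)$ has jumps of size $O(1/N)$. So Theorem 1 cannot be upgraded to Skorokhod $J_1$ convergence in general.

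**Theorem 2 (dense graphs).** Suppose all degrees are $(q+o(1))L$, uniformly, and $dL\to\theta<\infty$.

1. Let $q=1$, $X(\eta_0)\Rightarrow X_0$ and $N^{-2}\mathbb E\sum_{(x,z)\in\mathcal S}\eta_0(x)\eta_0(z)\to0$. Then $X(\eta_t)$ converges in Skorokhod space to the PD diffusion.
2. Let $0<q<1$ and $\theta>0$. For no time scale $T$ do the finite-dimensional laws of the stationary process $X(\eta_{tT})$ converge to those of the PD diffusion.

Part 1 contains the first theorem of [1], because $\mathcal S$ is empty on the complete graph. Part 2 shows that this theorem fails on the random graph $G(L,q)$.

**Theorem 3 ($\theta=\infty$).** Let $d\to0$, $dL\to\infty$ and $N/(dL)\to\infty$. Let $\eta_0$ be a deterministic configuration with its sites permuted uniformly at random. Assume $\hat\mu(\eta_0)\to\hat\mu_0$, and that $\int e^{\gamma z}\,d\hat\mu(\eta_0)$ stays bounded for some $\gamma>0$. Consider either of the following cases.

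* (a) All degrees are $(1+o(1))D$ and $dD\to\infty$. Put $T=1/(dD)$ and $\lambda_j=j(j-1)$.
* (b) The graph is a torus of dimension $m\ge3$. Put $T=d^{-2}$ and $\lambda_j=\chi_j$.

Then, for each $t$, $\hat\mu(\eta_{tT})$ converges in probability to a deterministic measure $\hat\mu_t$. It is determined by its moments $M_n(t)=\hat\mu_t(z^{n-1})/(n-1)!$, which solve
$$M_n'=\sum_{a=1}^{n-1}\frac{n\kappa_n(a)}{2a(n-a)}\,(M_aM_{n-a}-M_n).\tag{2}$$

In case (a), equation (2) reads $M_n'=n(M_{n-1}-M_n)$. These are the moment equations of $\hat A$, so the second limit of [1] holds, for these initial data, without any mixing assumption. In case (b) the system is nonlinear, because $\kappa_4(2)>0$ by (11) below.

We do not treat the cycle, the case $\theta=0$ on sparse graphs, or the case $\theta=\infty$ on the two-dimensional torus.

**Method and credit.** We reduce to finitely many particles by consistency [9]. Projecting harmonically along the fast dynamics goes back to [5]; see also [10]. Condition (MF) is modelled on the mean-field conditions for coalescing walks and voter models [11, 12, 13]. Testing the resolvent equation against corrected functions is Tartar's method from homogenization. The main new step is an exact diagonalization of the encounter of two clusters (Lemma 4).

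## 2. Preliminaries

Constants $C$ may depend on a fixed particle number $k$, on fixed functions and times, and in Sections 2–6 on $\theta$. They never depend on $L$.

### 2.1 Consistency and the polynomials

Let $\Omega_k$ be the set of $k$-particle configurations, and write $S_t=e^{t\mathcal L}$. The *shape* $\operatorname{sh}\xi\in\mathcal Y_k$ lists the nonzero occupation numbers of $\xi\in\Omega_k$. Put $Jf=f\circ\operatorname{sh}$.

Let $\Lambda_kF(\eta)$ be the mean of $F$ over $k$ particles sampled from $\eta$ without replacement. Consistency [9] is the identity
$$S_t\Lambda_k=\Lambda_kS_t,\tag{3}$$
valid for $d\ge0$ on finite graphs and on $\mathbb Z^m$. Comparing with sampling with replacement gives
$$|\Lambda_kJf(\eta)-\mathcal K_kf(X(\eta))|\le k^2\|f\|_\infty/N.\tag{4}$$

**Lemma 1.** We have $P_j(a,b)=0$ if $ab=0$, and $P_j(b,a)=(-1)^jP_j(a,b)$. With $\partial^2$ the centred second difference,
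$$(a\partial_a^2+b\partial_b^2)P_j=0,\qquad a[P_j(a,b)-P_j(a-1,b)]+b[P_j(a,b)-P_j(a,b-1)]=jP_j(a,b).\tag{5}$$
The functions $a\mapsto P_j(a,n-a)$, $2\le j\le n$, form an orthogonal basis for $\langle\cdot,\cdot\rangle_n$. They are eigenfunctions of $-a(n-a)\partial_a^2$ with eigenvalues $j(j-1)$.

*Proof.* The first two claims are immediate. Let $g_i=(-1)^{i-1}\binom{j-2}{i-1}$. The first identity in (5) follows from $a\partial_a^2\binom ai=(i-1)\binom a{i-1}$ and $ig_{i+1}+(j-1-i)g_i=0$. The second follows from $a[\binom ai-\binom{a-1}i]=i\binom ai$.

Next, $i(j-i)\partial_i^2g=(-1)^ii(j-i)\binom ji=-j(j-1)g_i$. On a single edge with $d=0$ we have $P_j=\binom nj\Lambda_jg$, so (3) gives the eigenvalue equation. With zero boundary values the operator is symmetric for $\langle\cdot,\cdot\rangle_n$. The eigenvalues are distinct, and $P_j(1,n-1)\ne0$. ∎

*Remark.* By (5), as $d\to0$ the mode $P_j$ of two clusters at the ends of a three-site path decays at rate $dj$. This differs from the Wright–Fisher exchange term stated in [5, Theorem 2.2], which would give a rate quadratic in $j$. We do not use that formula.

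### 2.2 The Dirichlet form

The weights $w(\xi)=\prod_x\frac{\Gamma(d+\xi_x)}{\Gamma(d)\xi_x!}$ are reversible. If $dL\to\theta$, then $w(\operatorname{sh}=\alpha)\to W(\alpha)$.

A *bond* of $\Omega_k$ is a pair $\mathfrak b=\{\omega+\delta_x,\omega+\delta_y\}$ with $x\sim y$ and $\omega\in\Omega_{k-1}$. Its *support* is $U=\operatorname{supp}\omega\cup\{x,y\}$. Its conductance is
$$c(\mathfrak b)=w(\omega)(d+\omega_x)(d+\omega_y)=(1+O(d))\,\tilde c(\mathfrak b),\qquad \tilde c(\mathfrak b)=d^{|U|}\prod_{v\in U\setminus\{x,y\}}\omega_v^{-1}.$$
The Dirichlet form is
$$\mathcal E(F,G)=-\langle G,\mathcal LF\rangle_w=\sum_{\mathfrak b}c(\mathfrak b)\nabla_{\mathfrak b}F\,\nabla_{\mathfrak b}G.$$
We write $\mathcal E(F)=\mathcal E(F,F)$ and call it the energy of $F$.

If $\zeta$ has support disjoint from $U$, then $c(\mathfrak b+\zeta)=c(\mathfrak b)w(\zeta)$. For any $\zeta$, comparing powers of $d$ gives $c(\mathfrak b)w(\zeta)\le Cc(\mathfrak b+\zeta)$. Hence
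$$\sum_{\zeta\in\Omega_{k-n}}w(\zeta)\,\mathcal E(G(\cdot+\zeta))\le C\mathcal E(G).\tag{6}$$

### 2.3 Two walks

Assume (MF). The function $\epsilon$ is subadditive, because a uniformly started $Z$ is at every time uniform and independent of $Y$. So we can fix $s$ with
$$s/t_{\rm mix}\to\infty,\qquad\epsilon(s)\to0.$$
For each fixed $K$ we have $\epsilon(Ks)\to0$, and therefore $s\ell\to0$. Also $D/L\le\epsilon(0)\to0$ and $t_{\rm mix}\ge1/(CD)$.

Let $\langle\cdot\rangle$ denote the uniform average over all vertex variables. For $u,v$ vanishing outside $\mathcal S$ put
$$\mathcal D_j(u,v)=L^{-2}\sum\nabla u\,\nabla v+j\langle\nu uv\rangle,$$
where the sum is over the edges of the product graph inside $\mathcal S$. The symmetric function $\bar h_j(x,z)=\ell_j\mathbf E_{x,z}\tau_j$ satisfies
$$\mathcal D_j(\bar h_j,v)=\ell_j\langle v\rangle.\tag{7}$$
Thus $\ell_j=\min\{\mathcal D_j(u):\langle u\rangle=1\}$, which gives $\ell\le\ell_j\le j\ell/2$.

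**Lemma 2.** Uniformly in $x,z$, we have $\bar h_j(x,z)=\mathbf P_{x,z}(\tau_j>s)+o(1)$. Moreover, for fixed $k$ there are $\delta\to0$ and symmetric functions $h_j:V^2\to[0,1]$, $2\le j\le k$, vanishing outside $\mathcal S$, such that
$$\mathcal D_j(h_j-\bar h_j)=o(\ell),\qquad\max_x\#\{z:h_j(x,z)\ne1\}\le\delta L.$$

*Proof.* Realize $\tau_j\le\tau$ by killing $(Y,Z)$ at the additional rate $(j-2)\nu$. The Markov property gives
$$\bar h_j(x,z)=O(s\ell)+\mathbf E_{x,z}[\bar h_j(Y_s,Z_s);\tau_j>s].$$
The law of $(Y_s,Z_s)$ is within $o(1)$ of uniform in total variation, and $\langle\bar h_j\rangle=1$. Taking the maximum gives $\max\bar h_j\le1+o(1)$. Hence $\langle|\bar h_j-1|\rangle\to0$, and the display gives the first claim.

The Feynman–Kac formula and $1-e^{-ju}\le\frac j2(1-e^{-2u})$ give $\mathbf P(\tau_j\le s)\le\frac j2\mathbf P(\tau\le s)$. So there is $\delta\to0$ with
$$L^{-1}\sum_z|1-\bar h_j(x,z)|\le\delta^2\quad\text{for all }x\text{ and }j\le k.$$
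Put $h_j=\min\{1,\bar h_j/(1-\delta)\}$. The counting bound is Markov's inequality. Truncation decreases $\mathcal D_j$, so by (7),
$$\mathcal D_j(h_j-\bar h_j)\le\ell_j\,[(1-\delta)^{-2}-2(1-\delta)+1]=o(\ell).\qquad∎$$

## 3. A fixed number of particles

In Sections 3 and 4 we assume the hypotheses of Theorem 1. Then $d^3L^2\ell\asymp1/T$. Fix $k\ge2$. Call a sequence of functions $G$ *tame* if $\|G\|_\infty\le C$ and $\mathcal E(G)\le C/T$.

### 3.1 Compactness

**Lemma 3.** If $G$ is tame on $\Omega_k$, then along a subsequence $\|G-Jg\|_w\to0$ for some $g:\mathcal Y_k\to\mathbb R$.

*Proof.* For $\alpha=(\alpha_1,\dots,\alpha_r)$ define $G^\alpha(x_1,\dots,x_r)=G(\sum_i\alpha_i\delta_{x_i})$ on $V^r$. A step of one coordinate can be carried out particle by particle. This uses at most $k$ bonds, each of conductance at least $d^{r+1}/C$. Each bond is used at most $C$ times.

So the Dirichlet form of $G^\alpha$ for $r$ independent walks is at most $CL^{-r}d^{-r-1}\mathcal E(G)\le C\ell$. The relaxation time is at most $Ct_{\rm mix}$, so $\operatorname{Var}G^\alpha\le Ct_{\rm mix}\ell\to0$. Take $g(\alpha)=\lim\langle G^\alpha\rangle$. ∎

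### 3.2 The encounter of two clusters

Put $\mathbf h=(h_2,\dots,h_k)$. Call $x,z$ *near* if $\mathbf h(x,z)\ne\mathbf 1$, and *far* otherwise. Equal or adjacent vertices are near. Each vertex is near at most $k\delta L$ vertices.

For a set $\Delta$ of three vertices, let $\rho(\Delta)$ be the sum of $|\mathbf h(x,z)-\mathbf h(y,z)|^2$ over the orderings $(x,y,z)$ of $\Delta$ with $x\sim y$. Since $\mathcal D_j(h_j)\le C\ell$,
$$d^3\sum_\Delta\rho(\Delta)\le C/T.\tag{8}$$
Call $\Delta$ *active* if $\rho(\Delta)>0$. Each vertex of an active triple is near another of its vertices. So each edge lies in at most $C\delta L$ active triples. Let $\mathcal E_{\rm act}$ be the part of $\mathcal E$ that comes from bonds whose support is an active triple.

Call a configuration *frozen* if no two occupied sites are adjacent. The *fast dynamics* is the process with $d=0$. It never fills an empty site, and it is absorbed in a frozen configuration. We extend any function on frozen configurations to all configurations by taking its expected value at absorption.

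For even $j\le n\le k$, let $H_j$ be this extension of
$$H_j(a\delta_x+(n-a)\delta_z)=h_j(x,z)P_j(a,n-a),$$
which is $0$ on single clusters. We use $H_j$ only on configurations supported in a triple that contains an edge. These are absorbed on at most two sites.

**Lemma 4.** On bonds whose support is a triple $\Delta$ we have $|\nabla H_j|^2\le C\rho(\Delta)$. If $K$ is tame on $\Omega_n$, then, writing $b=n-a$,
$$T\mathcal E_{\rm act}(H_j,K)=\frac{\theta^2\lambda_j}2\sum_{a=1}^{n-1}\frac{P_j(a,b)}{ab}\Big(\langle K(a\delta_x+b\delta_z)\rangle-\langle K(n\delta_x)\rangle\Big)+o(1).$$

*Proof.* **Step 1: the function $H_j$.** There are three kinds of triple.

* *An edge $xy$ and an isolated vertex $z$.* For fixed $\xi_z$, the function $H_j$ is affine in $\xi_x$, because $\xi_x$ is a martingale.
* *An induced path $x\sim y\sim z$.* In the coordinates $(a,b)=(\xi_x,\xi_z)$, the fast generator is $\xi_y(a\partial_a^2+b\partial_b^2)$. By (5), $H_j=h_j(x,z)P_j(\xi_x,\xi_z)$ on all configurations supported in the path.
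* *A triangle.* Here $H_j=0$.

The gradient bound follows in each case.

**Step 2: a modification of $K$.** Put $\Gamma(\xi)=\frac1n\sum_v\xi_vK(n\delta_v)$. Define $K^\circ=0$ on configurations supported within one edge, including single clusters. Define $K^\circ=K-\Gamma$ elsewhere.

Let $\operatorname{osc}(e)$ be the oscillation of $K$ over the configurations supported in the edge $e$. Then $d^2\sum_e\operatorname{osc}(e)^2\le C/T$. On a bond whose support is a triple $\Delta$,
$$|\nabla(K-K^\circ)|\le C\sum_{e\subset\Delta}\operatorname{osc}(e).$$
So $K-K^\circ$ has energy $O(1/T)$ on all triples, and $O(\delta/T)$ on active triples.

By (8) and Cauchy–Schwarz, we may replace $K$ by $K^\circ$ and $c$ by $\tilde c$, with error $o(1/T)$. We may also sum over all triples, since $\nabla H_j=0$ on inactive ones.

**Step 3: exact summation.** Put
$$v(x,z)=\sum_{a=1}^{n-1}\frac{P_j(a,n-a)}{a(n-a)}K^\circ(a\delta_x+(n-a)\delta_z).$$
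This function vanishes outside $\mathcal S$, and it is symmetric because $j$ is even.

Consider an edge $xy$ with an isolated vertex $z$ holding $b$ particles. The bonds form a chain of length $a=n-b$, with $\tilde c=d^3/b$, along which $\nabla H_j$ is constant. Telescoping and summing over $b$, this triple contributes
$$d^3\,[h_j(x,z)-h_j(y,z)]\,[v(x,z)-v(y,z)].$$

On an induced path, the bonds join $(a,b)$ to $(a+1,b)$ with $b\ge1$ and $\tilde c=d^3/b$, and symmetrically in the other coordinate. Sum by parts. Points with $ab=0$ contribute nothing, since $K^\circ=0$ there. The other points with $a+b<n$ contribute nothing, by the first identity in (5). By the second identity, the points with $a+b=n$ contribute in total
$$d^3j\,h_j(x,z)\,v(x,z).$$

The sum over all triples is therefore exactly $\frac12d^3L^2\mathcal D_j(h_j,v)$.

**Step 4: the limit.** For the first kind of triple, $|v(x,z)-v(y,z)|$ is at most $C$ times the sum of $|\nabla K^\circ|$ over its bonds. For a path, the same bound holds for $|v(x,z)|$. So Step 2 gives $\mathcal D_j(v)\le C\ell$. By Lemma 2 and (7),
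$$\mathcal D_j(h_j,v)=\ell_j\langle v\rangle+o(\ell).$$
Finally, $Td^3L^2\ell_j\to\theta^2\lambda_j$. Since $\mathcal S$ has density tending to one, $\langle v\rangle$ differs by $o(1)$ from the sum in the statement. ∎

### 3.3 Corrected test functions

**Lemma 5.** For each $f:\mathcal Y_k\to\mathbb R$ there are functions $F$ on $\Omega_k$ with $\|F-Jf\|_w\to0$ and the following property. If $G$ is tame and $\|G-Jg\|_w\to0$, then $T\mathcal E(F,G)\to\mathcal E_\lambda(f,g)$.

*Proof.* Expand $f_\beta(a)=\sum_j\gamma_{\beta j}P_j(a,n-a)$. Only even $j$ occur, because $f_\beta(a)=f_\beta(n-a)$.

**Step 1: construction.** Consider arrays indexed by the pairs in $\{1,\dots,k\}$, with entries in $[0,1]^{k-1}$. A *cell* is specified by a set partition together with two of its blocks $B,B'$. It consists of the arrays equal to

* $\mathbf 0$ on pairs inside a block;
* a common free value $(v_2,\dots,v_k)$ on pairs between $B$ and $B'$;
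* $\mathbf 1$ on all other pairs.

Let $n=|B|+|B'|$, and let $\beta$ list the other block sizes. On this cell put
$$\Phi=f(\beta\cup\{n\})+\sum_j\gamma_{\beta j}P_j(|B|,|B'|)\,v_j.$$
When the free value is $\mathbf 0$ or $\mathbf 1$, the array encodes a set partition, and $\Phi$ is $f$ of its block sizes.

We claim that $\Phi$ is well defined and Lipschitz on the union of the cells. Take points of two different cells at sup-distance $r<1/2$. Their sets of free pairs differ, since otherwise the distance would be one. So one point has a free entry that is fixed in the other cell. That point is therefore within $r$ of a partition array in its own cell. This array is within $2r<1$ of the other point, so it agrees with all fixed entries of the other cell. Being a partition array, it lies in that cell too. Comparing both points with it proves the claim.

Extend $\Phi$ to a Lipschitz function on all arrays, and average it over permutations of the indices. It does not depend on $L$. For frozen $\xi=\sum_i\delta_{x_i}$ put
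$$F(\xi)=\Phi\big((\mathbf h(x_i,x_l))_{i<l}\big),$$
and extend $F$ by the fast dynamics. Then $F$ is bounded, and $F=Jf$ when the occupied sites are pairwise far. The remaining configurations have weight $O(\delta)$. Hence $\|F-Jf\|_w\to0$.

**Step 2: a gradient bound.** On a bond with support $U$,
$$|\nabla F|^2\le C\sum_{\Delta\subset U}\rho(\Delta).$$
Indeed, the two endpoints have the same number of particles in each connected component of $U$, and the fast dynamics preserves these numbers. So any two of their absorbed states are joined by boundedly many particle steps inside $U$. A step from $x$ to $y$ changes each affected entry by $\mathbf h(y,z)-\mathbf h(x,z)$ for some $z\in U$, and this vanishes if $z\in\{x,y\}$. Now use the Lipschitz property.

**Step 3: only one encounter matters at a time.** Call $U$ *good* if it contains an active triple $\Delta$ such that every vertex of $U\setminus\Delta$ is far from all other vertices of $U$. Such a $\Delta$ is unique.

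For a given active $\Delta$, at most $C\delta L^{r-3}$ sets $U\supset\Delta$ of size $r$ are not good. By Step 2 and (8), the energy of $F$ on bonds whose support is not good is at most
$$C\sum_\Delta\rho(\Delta)\sum_{r=4}^{k+1}d^r\delta L^{r-3}\le C\delta/T.$$
These bonds contribute $o(1/T)$ to $\mathcal E(F,G)$.

A bond with good support is uniquely of the form $\mathfrak b+\zeta$. Here $\mathfrak b$ is a bond of some $\Omega_n$ whose support is an active triple $\Delta$. The occupied sites of $\zeta\in\Omega_{k-n}$ are far from each other and from $\Delta$. With $\beta=\operatorname{sh}\zeta$, the construction gives
$$c(\mathfrak b+\zeta)=c(\mathfrak b)w(\zeta),\qquad\nabla_{\mathfrak b+\zeta}F=\sum_j\gamma_{\beta j}\nabla_{\mathfrak b}H_j.$$
Substitute these expressions and then drop the restriction on $\zeta$. For each $\Delta$, the added $\zeta$ have total weight $O(\delta)$. By (6), (8) and Cauchy–Schwarz, the error is $O(\sqrt\delta/T)$. Therefore
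$$\mathcal E(F,G)=\sum_{n,\beta,j}\gamma_{\beta j}\,\mathcal E_{\rm act}(H_j,K_\beta)+o(1/T),\qquad K_\beta=\sum_{\operatorname{sh}\zeta=\beta}w(\zeta)G(\cdot+\zeta).$$
By (6), $K_\beta$ is tame. Since $\|G-Jg\|_w\to0$,
$$\langle K_\beta(a\delta_x+(n-a)\delta_z)\rangle-\langle K_\beta(n\delta_x)\rangle\to W(\beta)g_\beta(a).$$
Lemma 4 now gives the limit (1). ∎

**Proposition 6.** If $t_L\to t>0$, then $\|S_{t_LT}Jf-Je^{tQ_k}f\|_w\to0$.

*Proof.* Let $\mathcal R=(1-T\mathcal L)^{-1}$ and $G=\mathcal RJf_0$. The maximum principle and the resolvent equation show that $G$ is tame. Let $g$ be a subsequential limit as in Lemma 3. For $F$ as in Lemma 5, pass to the limit in
$$\langle F,G\rangle_w+T\mathcal E(F,G)=\langle F,Jf_0\rangle_w.$$
Since $f$ is arbitrary, $g=(1-Q_k)^{-1}f_0$. So the whole sequence converges.

Iterating gives $\|\phi(\mathcal R)Jf-J\phi((1-Q_k)^{-1})f\|_w\to0$ for polynomials $\phi$. Both resolvents are self-adjoint with spectrum in $[0,1]$, so this extends to continuous $\phi$. Take $\phi_t(u)=e^{t(1-1/u)}$, and note that $\phi_{t_L}\to\phi_t$ uniformly. ∎

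## 4. Proof of Theorem 1

For any configuration put
$$\sigma(\xi)=\sum_{\{x,z\},\,x\ne z}\xi_x\xi_z\,\mathbf P_{x,z}(\tau\le s).$$

**Lemma 7.**

* (a) If $t_L\to t>0$, then $|S_{t_LT}Jf-Je^{tQ_k}f|\le o(1)+C\sigma$ uniformly on $\Omega_k$.
* (b) $N^{-2}\mathbb E_\eta\sigma(\eta_u)\to0$, uniformly in $\eta\in\Omega_N$ and $u\ge2s/d$.

*Proof.* **A cluster stays together.** We first show that
$$\mathbb P_{2\delta_x}(\text{apart at time }u)\le dL\,\epsilon(du).\tag{9}$$
Start two particles from the measure $w(\xi)\xi_x$. By reversibility and (3), at time $u$ this measure has become $w(\xi)\sum_yp_{du}(x,y)\xi_y$, where $p$ is the heat kernel. So the event that the particles are together has constant mass $d(d+1)$. It follows that
$$d(d+1)\,\mathbb P_{2\delta_x}(\text{apart})=d^2\sum_{z\ne x}\mathbb P_{\delta_x+\delta_z}(\text{together}).$$
Two particles move as independent walks at speed $d$ until they are adjacent. This gives (9).

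**Distinct clusters do not interact.** Let $\xi=\sum_i\alpha_i\delta_{x_i}$ with distinct $x_i$. Run independent inclusion processes $\xi^i$ from $\alpha_i\delta_{x_i}$. Their sum is an inclusion process until two of them occupy sites at distance at most one.

By (3) for one particle and by independence, for $i\ne l$ the process
$$\sum_{x,z}\xi^i_u(x)\,\xi^l_u(z)\,\mathbf P_{x,z}(\tau\le s-du),\qquad0\le u\le s/d,$$
is a nonnegative supermartingale. It is at least one when $\xi^i$ and $\xi^l$ are within distance one. So the coupling fails by time $s/d$ with probability at most $\sigma(\xi)$. This argument works for all $d$ and $s$.

**Part (a).** By (3) and (9), each $\xi^i_{s/d}$ occupies a single site with probability $1-o(1)$. A uniformly chosen particle of it has law $p_s(x_i,\cdot)$, which is nearly uniform. So the law of $\xi_{s/d}$ is within $o(1)+\sigma(\xi)$, in total variation, of the law of $\sum_i\alpha_i\delta_{y_i}$ with independent uniform $y_i$. The latter law is at most $Cw$, and gives shape $\alpha$ with probability $1-o(1)$. Apply Proposition 6 at time $t_L-s\ell$.

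**Part (b).** By (3) and the Markov property, it suffices to treat two particles and $u=2s/d$. Couple them with $(Y,Z)$ until time $\tau/d$. The event $\tau>s$ contributes at most
$$\mathbf P(s<\tau\le3s)\le o(1)+\epsilon(2s).$$
If $\tau\le s$, the particles are together or adjacent at time $\tau/d$. Adjacent particles unite at rate at least $2$, and their other jumps have total rate at most $2dD\to0$. Since $s/d\ge1/(CdD)\to\infty$, they unite before time $2s/d$ with probability $1-o(1)$. Now apply (9). ∎

By (3), (4) and Lemma 7(a), uniformly in $\eta\in\Omega_N$,
$$\big|\mathbb E_\eta\,\mathcal K_kf(X(\eta_{t_LT}))-\mathcal K_ke^{tQ_k}f(X(\eta))\big|\le o(1)+CN^{-2}\sigma(\eta).\tag{10}$$

**Existence.** Given $p\in\overline\nabla$, put $\lfloor Np_i\rfloor$ particles on the $i$-th site, spread the rest evenly, and permute the sites at random. Then $X(\eta_0)\to p$ and $N^{-2}\mathbb E\sigma(\eta_0)\to0$. By (10),
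$$\mathcal K_ke^{tQ_k}f(p)=\lim\mathbb E\,\mathcal K_kf(X(\eta_{tT})).$$
So $\mathcal K_kf\mapsto\mathcal K_ke^{tQ_k}f$ is a well-defined positive contraction on $\mathcal A$ that fixes constants. These maps form a strongly continuous semigroup, which extends to a Feller semigroup on $C(\overline\nabla)$. By Proposition 6, $e^{tQ_k}$ preserves positivity, so the jump rates of $Q_k$ are nonnegative.

**Convergence.** If the initial laws are separated, choose $s$ so that also $N^{-2}\mathbb E\sigma(\eta_0)\to0$. At positive times the same holds by Lemma 7(b). Consider $\mathbb E\prod_i\phi_i(X(\eta_{t_iT}))$ with $\phi_i\in\mathcal A$. Remove the last time using the Markov property and (10). Since $\mathcal A$ is an algebra, induction proves part 2.

The argument also allows times that converge to the $t_i$. For part 3, take a subsequence on which $X(\eta_{2s/d})$ converges in law, and restart the process at time $2s/d=o(T)$, using Lemma 7(b).

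**Reversibility.** By (3), a $k$-sample of the stationary law has law proportional to $w$. Its shape converges to the Ewens distribution, so $X(\eta_0)\Rightarrow\mathrm{PD}(\theta)$. The stationary laws are separated, so reversibility passes to the limit.

**The limit is not the PD diffusion.** Since $\mathcal K_4$ is injective, the process determines $Q_4$. For $n=4$ we have $P_2=(3,4,3)$, $P_4=(1,-2,1)$ and $\mathbf 1=(3P_2+P_4)/10$. So the transition $(2,2)\to(4)$ has rate
$$\kappa_4(2)=\frac{6\lambda_2-\lambda_4}5\ge\frac45\lambda_2>0.\tag{11}$$
For the PD diffusion, the corresponding chain moves one particle at a time (Section 6), so this rate is zero. ∎

## 5. The examples

Counting the expected number of exits from $\mathcal S$ gives
$$\epsilon(s)\le(D+1+2sD^2)/L.\tag{12}$$
So (MF) holds whenever $D^2t_{\rm mix}=o(L)$. This covers the last three rows of the table. Taking $v=\mathbf 1_{\mathcal S}$ in (7) and using Lemma 2,
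$$(1-o(1))\,\ell_j=j\langle\nu\bar h_j\rangle=j\langle\nu(x,z)\,\mathbf P_{x,z}(\tau_j>s)\rangle+o(\langle\nu\rangle).\tag{13}$$

**Tori with $m\ge3$, and random regular graphs.** With high probability, random regular graphs are expanders and converge locally to the regular tree. In both families $p_u(x,y)\le C(u^{-3/2}+1/L)$. Choose $s=o(L)$. Then
$$\mathbf P_{x,z}(K<\tau_j\le s)\le jD^2\int_K^s\max p_u\,du\le CK^{-1/2}+o(1).$$
By (13), $L\ell_j\to j\sum_z\nu(0,z)\mathbf P_{0,z}(\tau_j=\infty)$, computed on the infinite limit graph. On $\mathbb Z^m$ this is $\chi_j$, which is positive by transience.

On the tree, $\sum_z\nu(0,z)=D(D-1)$. At distance two, the pair is killed at rate $j$ and escapes forever at rate $2(D-2)$. Hence
$$L\ell_j\to\frac{2jD(D-1)(D-2)}{j+2D-4}.$$

**The hypercube.** Here $t_{\rm mix}=O(\log D)$, and we take $s=D$. From distance $2$, the pair reaches distance $10$ alive with probability $1-O(1/D)$. Each later excursion from $10$ reaches $2$ with probability $O(D^{-8})$, and on average there are $O(D^2)$ excursions by time $s$. So (13) gives $L\ell_j\sim jD^2$.

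**The two-dimensional torus.** Here $t_{\rm mix}=O(L)$. Let $\tau'$ be the hitting time of $0$ by $Y-Z$, a simple random walk of total rate $8$. It is classical [11, 14] that, from a uniform start, $\mathbf E\tau'\sim L\log L/(8\pi)$ and $\tau'/\mathbf E\tau'$ converges to a unit exponential.

From a neighbour of $0$ we have $\mathbf E\tau'=(L-1)/8$, so $\mathbf E(\tau'-\tau)=O(L)$. This gives (MF) and the value of $T$. From distance two, $\mathbf E\tau'\le(L-1)/4$. Hence $\bar h_2=O(1/\log L)$ wherever $\nu>0$. Using $2\langle\nu\bar h_2\rangle\le\ell$,
$$\ell\le\ell_j\le\mathcal D_j(\bar h_2)=\ell+(j-2)\langle\nu\bar h_2^2\rangle=(1+o(1))\,\ell.$$

## 6. Proof of Theorem 2

**Part 1.** Let $B\subset\Omega_k$ be the set of configurations with two distinct non-adjacent occupied sites. From outside $B$, the rate of entering $B$ is at most $k^2d\cdot o(L)=o(1)$. Outside $B$, the shape jumps at the following rates, up to $o(1)$: a particle moves from a part $a$ to a part $b$ at rate $ab$, and a part $n\ge2$ emits a singleton at rate $\theta n$. By Lemma 1, these are the rates of $Q_k$ with $\lambda_j=j(j-1)$.

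So (10) holds with $T=1$ and with $\Lambda_k\mathbf 1_B$ in place of $N^{-2}\sigma$. By (3) and the assumption on $\eta_0$, we have $\mathbb E\Lambda_k\mathbf 1_B(\eta_t)\to0$ for each $t$. The argument of Section 4 now gives finite-dimensional convergence to a Feller process that depends only on $\theta$. The complete graph is a special case, so this process is the PD diffusion by [1].

The total jump rate on $\Omega_k$ is bounded, so $\mathcal L\Lambda_kJf=\Lambda_k\mathcal LJf$ is bounded. Tightness follows from (4) and the criterion in [15, Chapter 3, Theorems 9.1 and 9.4].

**Part 2.** Let $\phi$ be $\Lambda_2\mathbf 1_{\{\operatorname{sh}=(2)\}}$ minus its stationary mean. With $p_x=\eta_x/N$, a two-particle computation gives
$$\phi=\sum_xp_x^2-\frac1{1+\theta}+o(1),\qquad\mathcal L\phi=4\sum_{\{x,y\}\in E}p_xp_y-2\theta q\sum_xp_x^2+o(1).$$
By (3), the normalized spectral measure of $\phi$ for $-\mathcal L$ is supported in a fixed interval $[0,C]$.

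Suppose that convergence holds. Then the autocorrelation of $\phi$ at time $tT$ tends to $e^{-2(1+\theta)t}$, its value for the PD diffusion. So the spectral measure, dilated by $T$, tends to the point mass at $2(1+\theta)$. Because its support is bounded, $r=2(1+\theta)/T$ is bounded and $\mathcal L\phi+r\phi\to0$ in $L^2$. Hence the expected conditional variance of $\sum_Ep_xp_y$ given $X(\eta)$ tends to zero.

However, with probability bounded away from zero, the two largest masses both exceed $0.49$. Given $X(\eta)$, their sites are uniform, and so are adjacent with probability $q+o(1)$. The sum is at least $0.24$ if they are adjacent, and at most $0.02$ if they are not. This is a contradiction. ∎

## 7. Proof of Theorem 3

**Reduction to finitely many particles.** Put $\vartheta=dL$, and let $\pi_k$ be the normalization of $w$ on $\Omega_k$. For $\alpha=(\alpha_1,\dots,\alpha_r)\in\mathcal Y_k$ define
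$$\mathsf M_\alpha(\eta)=\frac{\Lambda_k\mathbf 1_{\{\operatorname{sh}=\alpha\}}(\eta)}{\pi_k(\operatorname{sh}=\alpha)}=(1+o(1))\frac{\vartheta^{k-r}}{N^k}\sum_{x_1,\dots,x_r\text{ distinct}}\ \prod_i\alpha_i\binom{\eta_{x_i}}{\alpha_i}.$$
Put $I_n(\eta)=\hat\mu(\eta)(z^{n-1})/(n-1)!$, and expand $\prod_iI_{\alpha_i}$ in falling factorials over distinct sites. Each coincidence of sites costs a factor $1/\vartheta$. Each loss of degree costs a factor $\vartheta/N$. So the vectors $(\prod_iI_{\alpha_i})_{|\alpha|\le k}$ and $(\mathsf M_\alpha)_{|\alpha|\le k}$ are related by a deterministic matrix that tends to the identity. In particular, the deterministic numbers $\mathsf M_\alpha(\eta_0)$ tend to $\prod_iM_{\alpha_i}(0)$.

The $k$-sample of $\eta_0$ has density $\xi\mapsto\mathsf M_{\operatorname{sh}\xi}(\eta_0)$ with respect to $\pi_k$. By (3) and reversibility,
$$\mathbb E\,\mathsf M_\alpha(\eta_{tT})=\mathbb E\,\mathsf M_{\operatorname{sh}\xi_{tT}}(\eta_0),\qquad\text{where }\xi_0\sim\pi_k(\cdot\mid\operatorname{sh}=\alpha).$$

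*Claim.* The law of $\operatorname{sh}\xi_{tT}$ converges to that of $\alpha(t)$, the chain started from $\alpha$ in which each part $n$ independently splits into $(a,n-a)$ at rate $\frac{n\kappa_n(a)}{2a(n-a)}$.

Grant the claim, and put $M_n(t)=\mathbb E_{(n)}\prod_iM_{\alpha_i(t)}(0)$. The backward equation for this quantity is (2). Taking $\alpha=(n)$ and $\alpha=(n,n)$ shows that $I_n(\eta_{tT})\to M_n(t)$ in $L^2$. The exponential moment bound gives $M_n(0)\le C^n$, and hence $M_n(t)\le C^n$. So these moments determine a unique measure, and the theorem follows.

**The claim in case (a).** Jumps to occupied sites have bounded total rate and $T\to0$. So with high probability no such jump occurs. Each particle jumps to an empty site at rate $(1+o(1))/T$. Thus in the limit a part $n\ge2$ emits a singleton at rate $n$, as claimed.

**The claim in case (b).** By the coupling in Lemma 7 and by (12), distinct initial clusters evolve independently up to time $t/d^2$, except with probability $O(1/(dL))$. It remains to treat one cluster.

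Run the process on $\mathbb Z^m$ from $k\delta_0$, and project it to the torus of side $R$. The projection is an inclusion process until the difference of two particles enters
$$B_R=\{v:\operatorname{dist}(v,R\mathbb Z^m\setminus\{0\})\le1\}.$$
We show that, for small $d$ and large $R$,
$$\mathbb P(\text{this happens by time }t/d^2)\le\frac C{dR^m},\qquad C=C(k,m,t).\tag{14}$$

Let $\psi_u$ be the probability of this event by time $u$ for two particles, as a function of their starting configuration. By (3), $\Lambda_2\psi_{t/d^2-u}(\xi_u)$ is a supermartingale. It is at least $\binom k2^{-1}$ when the event occurs. So it suffices to take $k=2$.

The difference of the two particles leaves $0$ at most $4mt/d$ times in expectation. From distance one, it next jumps to distance two with probability at most $2md$. So the expected number $n_*$ of jumps from distance one to distance two satisfies $n_*\le2md(4mt/d+n_*)$. Thus $n_*\le C$.

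After each such jump, the difference moves as $Y-Z$ at speed $d$, until it returns to distance one. The standard bound
$$p_u(0,y)\le C(1+u)^{-m/2}\big(1+|y|/\sqrt{1+u}\big)^{-m-1}$$
gives $\mathbf P(Y_u-Z_u\in B_R)\le CR^{-m}$ for all $u$, from any start at distance two. Integrating over $u\le t/d+1$ shows that each excursion hits $B_R$ within the time allowed with probability at most $C/(dR^m)$. This proves (14).

Apply (14) to our torus, and to an auxiliary torus with the same $d$ and with $dR^m\to\theta\in(0,\infty)$. The two laws of the shape at time $t/d^2$ differ by at most $C/\theta+o(1)$. On the auxiliary torus, the time scale of Theorem 1 is asymptotic to $\theta/(\chi_2d^2)$. By Lemma 7(a), the shape law there converges to that of the chain with generator $\theta^{-1}Q_k^{\theta,\chi}$ at time $t$.

Now let $\theta\to\infty$. The merging and exchange rates of this chain vanish, and its splitting rates are those of the claim. ∎
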